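# Gluon Emission beyond MHV: Long Range Correlations and the Deviation from Poisson at All Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive, for every $n$, the long range behavior of the connected correlation of $n$ soft gluons radiated by a color dipole. The calculation is at tree level, is exact in color, includes all helicities, and allows arbitrary fixed ratios of transverse momenta. When all rapidity gaps are large, the correlation approaches $2(C_A/4C_r)^{n-1}e^{-\Delta\eta}\cos(\phi_1-2\phi_2+2\phi_3-\dots\pm\phi_n)$, where $\Delta\eta$ is the total rapidity span and $C_r$ is the Casimir of the emitter. Its azimuthal average, which measures the deviation of the multiplicity from Poisson, is of order $e^{-2\Delta\eta}$. We give the coefficient in closed form, including its violation of Casimir scaling at every multiplicity. Finally, the leading four gluon elliptic cumulants have the sign opposite to collective flow, and one of them isolates the color monster.

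## 1 Introduction

A parton crossing the quark-gluon plasma typically radiates several gluons, and energy loss models commonly treat these emissions as independent [1]. Gluons carry color, so independence fails even in vacuum. The failure is measured by the connected $n$ gluon correlations $\mathcal I_n$, all of which vanish for a Poisson distribution when $n\ge2$.

Rasoanaivo and Horowitz [2] used maximal helicity violating (MHV) amplitudes to obtain, for radiation from a struck quark,
$$
\mathcal I_2^{\rm MHV}=\frac{C_A}{2C_F}\,\frac{\cos\Delta\phi}{\cosh\Delta\eta-\cos\Delta\phi}.\tag{1}
$$
They proposed it as a source of long range correlations and non-flow $v_2$ in small collision systems. The same function describes two gluons strongly ordered in energy [3].

With strong energy ordering, the distribution is known for all $n$ at leading color [4], and explicitly through five gluons at finite $N$ [5]. A new color structure, the color monster, appears at $n=4$ [6]. Without energy ordering, the correlations are known for $n=2$ [7, 8] and $n=3$ [9]. Recently Liu, Liu and Zhang constructed the soft current at all multiplicities and obtained the exact correlation for $n=4$ [10, 11]. They left the color reduction of the five gluon square open. To our knowledge, no explicit result for $n\ge5$ keeps both full color and comparable transverse momenta.

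Here we answer the following question for every $n$: how are $n$ soft gluons correlated when they are far apart in rapidity? The main results are Eqs. (18) and (21). We also obtain a bound valid at all non-collinear separations, and the four particle cumulants used to distinguish flow from non-flow.

We generate the amplitudes from a classical Yang–Mills solution [7, 12] and expand it across each rapidity gap. The leading factorization across one gap is familiar from color coherence [6] and soft-collinear effective theory [13]. Power corrections in two oppositely moving fields were developed by Balitsky and Tarasov [14]. Our new step is to combine the expansions at all gaps into local rules, for which the color and helicity sums can be done at any $n$.

Sections 2 and 3 introduce the technique and recover the known two gluon result. Sections 4 and 5 treat the $n$ gluon amplitude and cross section. Sections 6 and 7 compute the correlations and the induced elliptic cumulants, and Section 8 concludes.

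## 2 The classical field technique

### 2.1 Soft current

Two massless hard partons form a color singlet in conjugate irreducible representations $r,\bar r$ of $SU(N)$, with dimension $d_r$ and Casimir $C_r$. We choose a frame in which they move along $\pm z$. Tree level eikonal factors do not distinguish incoming from outgoing partons, so the struck quark of [2] is included.

We write $a\cdot b=\frac12(a_+b_-+a_-b_+)-\mathbf a\cdot\mathbf b$ and
$$
k_i=(k_{i+},k_{i-},\mathbf k_i)=\kappa_i\,(e^{\eta_i},e^{-\eta_i},\cos\phi_i,\sin\phi_i),\qquad \eta_1\ge\dots\ge\eta_n .
$$
Gap $j$ lies between gluons $j$ and $j+1$. Its variables are
$$
t_j=e^{-(\eta_j-\eta_{j+1})},\qquad w_j=e^{-i(\phi_j-\phi_{j+1})},\qquad u_j=t_jw_j=\frac{z_j}{z_{j+1}},
$$
where $z_i=e^{-\eta_i-i\phi_i}$. We set $\Delta\eta=\eta_1-\eta_n$ and $t=\max_jt_j$. All estimates are at fixed $n$ and bounded ratios $\kappa_i/\kappa_l$.

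Introduce commuting variables $\xi_i$ with $\xi_i^2=0$. For a set $S$ of gluons let $\xi_S=\prod_{i\in S}\xi_i$, $k_S=\sum_{i\in S}k_i$ and $\partial_\mu\xi_S=k_{S\mu}\xi_S$. The Berends–Giele currents are the coefficients of the Yang–Mills solution
$$
A_\mu=\sum_S\xi_SA_{\mu,S},\qquad A_{\mu,\{i\}}=\varepsilon_{i\mu}T_i,\qquad T_i\equiv T^{a_i}.
$$
We absorb the coupling and factors of $i$, so that $D_\mu=\partial_\mu+A_\mu$. The eikonal Feynman rules say that the soft current $J$ is the product of the two Wilson lines in this field [7, 8, 10]:
$$
D_\pm U_\pm=0,\qquad W\equiv U_-^{-1}U_+=1+\sum_S\xi_S\,J(S),\tag{2}
$$
with $U_\pm=1$ at $\xi=0$. The product $W$ is gauge invariant.

For helicity $h_i=\pm1$ we use either of the gauge equivalent polarizations
$$
\varepsilon_i=(0,k_{i-},\mathbf e_i),\qquad \varepsilon_i'=\varepsilon_i-k_i=(-k_{i+},0,-\mathbf e_i^*),\qquad \mathbf e_i=\frac{\kappa_i}{2}e^{-ih_i\phi_i}(1,ih_i).
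$$
They are normalized so that $J(i)=T_i$. The $n$ gluon distribution divided by the product of single gluon distributions is therefore
$$
\rho(S)=\frac{1}{(2C_r)^{|S|}}\sum_{\text{colors, helicities}}\frac{\operatorname{tr}J(S)^\dagger J(S)}{d_r}.
$$
The connected correlations are defined by a sum over the partitions $\pi$ of $S$,
$$
\rho(S)=\sum_{\pi}\prod_{B\in\pi}\mathcal I(B),\qquad \mathcal I(\{i\})=1,\qquad \mathcal I_n\equiv\mathcal I(\{1,\dots,n\}).\tag{3}
$$

### 2.2 Useful relations

- **Color contractions.** With $K^{ab}\equiv[T^a,T^b]$,
$$
T^aK^{ab}=K^{ba}T^a=\tfrac12C_AT^b,\qquad T^a\otimes K^{ab}=K^{bc}\otimes T^c.\tag{4}
$$

- **Casimir operator.** Regard $K$ as a Hermitian matrix on $r\otimes\mathrm{adj}$. It equals $-T^c\otimes T^c_{\rm adj}$, so the total Casimir operator on that space is
$$
\mathbf C=C_r+C_A-2K.\tag{5}
$$

- **MHV current** [7]. If all helicities are positive,
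$$
J=\sum_{\sigma\in S_n}T_{\sigma_1}\cdots T_{\sigma_n}\prod_{l=1}^{n-1}\frac{1}{1-z_{\sigma_l}/z_{\sigma_{l+1}}}.\tag{6}
$$

- **Helicity flip.** Reversing all helicities sends $w_j\to1/w_j$.

## 3 Two gluon production

We first recover the two gluon current, whose coefficients are needed later. With polarizations $\varepsilon_1$ and $\varepsilon_2'$, the Lorenz gauge solution is
$$
A_{\mu,12}=-\frac{[T_1,T_2]}{k_{12}^2}\Big[2(\varepsilon_1\cdot k_2)\varepsilon'_{2\mu}-2(\varepsilon_2'\cdot k_1)\varepsilon_{1\mu}+(\varepsilon_1\cdot\varepsilon_2')(k_1-k_2)_\mu\Big].
$$
Equation (2) gives $J=T_1T_2+A_{-,12}/k_{12-}-A_{+,12}/k_{12+}$. Hence $J=T_1T_2+\chi\,[T_1,T_2]$, where
$$
\chi=\frac{2}{k_{12}^2}\Big[x\,\varepsilon_2'\cdot k_1-x'\,\varepsilon_1\cdot k_2+(1-x-x')\,\varepsilon_1\cdot\varepsilon_2'\Big],
$$
with $x=\kappa_1t/(\kappa_1t+\kappa_2)$ and $x'=\kappa_2t/(\kappa_2t+\kappa_1)$.

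Take $h_1=+$. In units of $\kappa_1\kappa_2/2$, the three scalar products are $w^{h_2}-t$, $t-w$ and $w\delta_{h_2,+}-t$, while $k_{12}^2=2|1-u|^2/t$. Thus
$$
\chi_{++}=\frac{u}{1-u},\qquad \chi_{+-}=\frac{x\bar u+x'u-t^2}{|1-u|^2}.\tag{7}
$$
Squaring with Eq. (4) gives
$$
\mathcal I_2=\frac{C_A}{2C_r}\sum_{\chi=\chi_{++},\,\chi_{+-}}\big(\operatorname{Re}\chi+|\chi|^2\big).\tag{8}
$$

If $\kappa_2/\kappa_1\to0$ at fixed angles, then $\chi_{+-}\to\bar\chi_{++}$ and we recover Eq. (1). If instead $t\to0$ at fixed $\kappa_2/\kappa_1$, then $\chi_{+-}=O(t^2)$ and the tail is half that of Eq. (1). The two limits do not commute, so the long range correlations cannot be read off from energy ordered results.

## 4 Amplitude for $n$ gluon emission

### 4.1 Expansion across one gap

Cut the gluons at gap $j$ into $L=\{1,\dots,j\}$ and $R=\{j+1,\dots,n\}$. Let $L_\mu$ be the solution built from $L$ alone in the gauge $L_+=0$. Let $R_\mu$ be the solution built from $R$ alone in the gauge $R_-=0$. Their Wilson line products are $W_L$ and $W_R$.

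Since $k_{S\pm}>0$, we can fix the gauge of the full solution one set at a time. We impose $A_{+,S}=0$ if $S$ meets $L$, and $A_{-,S}=0$ otherwise. Then $A_\mu=L_\mu+R_\mu+Z_\mu$ with $Z_+=0$, where $Z$ contains only *mixed* sets, those meeting both $L$ and $R$.

In this gauge $U_+=W_R$. Writing $U_-^{-1}=W_LH$, we find
$$
W=W_L\,H\,W_R,\qquad \partial_-H=HZ_-+[H,L_-].\tag{9}
$$
With $\alpha,\beta$ transverse, the Yang–Mills equations include
$$
D_+F_{+-}=2D_\alpha F_{+\alpha},\qquad D_+F_{-\beta}+D_-F_{+\beta}=2D_\alpha F_{\alpha\beta}.\tag{10}
$$
Their linear parts fix $\partial_+^2Z_--2\partial_+\partial_\alpha Z_\alpha$ and then $\partial\cdot\partial\,Z_\beta$. We solve Eqs. (9) and (10) in three steps.

1. Iteration expresses $Z$ and $H-1$ through products of $L_\mu$, $R_\mu$ and their derivatives. Every product contains both kinds of field. The denominators are $k_{S+}$, $k_{S-}$ and $k_S^2$ for mixed $S$.
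2. We expand these denominators around $k_{S\cap L,+}$, $k_{S\cap R,-}$ and their product, respectively.
3. Equations (10) for $L$ alone express $L_-$ and $\partial_-L_\alpha$ as polynomials in $L_\alpha$, $\partial_\alpha$ and $\partial_+^{\pm1}$. We substitute these, and likewise eliminate $R_+$ and $\partial_+R_\alpha$.

Each term is now a product of $d\ge2$ *transverse objects*: fields $L_\alpha$, fields $R_\alpha$, and derivatives $\partial_\alpha$ acting on them. It multiplies a homogeneous rational function of the plus momenta of the $L$ fields, and another of the minus momenta of the $R$ fields. Their denominators are products of partial sums. The form of the terms does not depend on $j$ or $n$.

For $H$ and $Z_\alpha$, boost invariance requires the two functions to have the same degree $-p$. Dimensional analysis gives $d=2p$ for $H$ and $d=2p+1$ for $Z_\alpha$. In both cases $p\ge1$.

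Widening the gap is a boost of $L$, which leaves $L_\alpha$ and $W_L$ unchanged. A term of degree $-p$ is therefore exactly proportional to $t_j^p$:
$$
H=1+\sum_{p\ge1}H_p,\qquad H_p\propto t_j^{\,p},\qquad Z_\alpha=O(t_j).\tag{11}
$$

The terms with two transverse objects obey $\partial_+^2Z_-=2[R_\alpha,\partial_+L_\alpha]$ and $\partial_-H_1=Z_-$. Hence
$$
H_1=-2\,[\partial_+^{-1}L_\alpha,\ \partial_-^{-1}R_\alpha].\tag{12}
$$
The commutator is the one that gives the longitudinal electric field of two colliding nuclei [15]. For two gluons Eq. (12) yields $\chi=\delta_{h_1h_2}tw^{h_1}+O(t^2)$, in agreement with Eq. (7).

Now suppose a term of $H_p$ has $d_L$ transverse objects on the left and $d_R=2p-d_L$ on the right. Rotating all the momenta in $L$ about the $z$ axis changes only $w_j$. Under this rotation the left factor transforms as a tensor of rank $d_L$. The same holds for $R$. The term therefore contains only powers $w_j^m$ with
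$$
|m|\le\min(d_L,d_R)\le p,\qquad m\equiv d_L \pmod 2.\tag{13}
$$

### 4.2 Expansion across all gaps

The denominators of $J$ are $k_{S\pm}$ and, for $|S|\ge2$, $k_S^2$. If $i$ and $l$ are the first and last gluons of $S$, the ratios
$$
\frac{k_{S+}}{k_{i+}}\ge1,\qquad\frac{k_{S-}}{k_{l-}}\ge1,\qquad\frac{k_S^2}{k_{i+}k_{l-}}\ge\Big|1-\frac{z_i}{z_l}\Big|^2\tag{14}
$$
are polynomials in the $t_j$ that equal 1 at $t=0$. Thus $J$ is a Laurent polynomial divided by a product of these ratios. By Eq. (11), its numerator has no negative powers of any $t_j$. For small $t$, $J$ therefore has a convergent expansion, uniform in the angles, in monomials
$$
\prod_jt_j^{p_j}w_j^{m_j}.
$$
We put $p_0=m_0=p_n=m_n=0$. A monomial depends on $\phi_j$ through $e^{-i(m_j-m_{j-1})\phi_j}$.

Call a gap *regular* if $p_j\le1$, or if $p_j=2$ and $m_j$ is even. By Eq. (13), only terms with $d_L=d_R=p_j$ contribute at a regular gap. Monomials whose gaps are all regular obey three rules.

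**(a) Factorization.** If $p_j=0$, the coefficient is the product of the corresponding coefficients in $J(L)$ and $J(R)$.

**(b) Steps.** If $p_j-p_{j-1}=\pm1$, then $m_j-m_{j-1}=\pm h_j$. If $p_j-p_{j-1}=\pm2$, then $m_j-m_{j-1}$ is $0$ or $\pm2h_j$.

**(c) Spectators.** If $p_j=p_{j-1}$, then $m_j=m_{j-1}$. Delete gluon $j$ and give the merged gap the same labels. Write the resulting coefficient as $\sum\mathsf P\,\mathsf Q$. Here $\mathsf P:r\otimes\mathrm{adj}^{\otimes f}\to r$ consists of the left Wilson lines and the color components of the $f$ left fields in $H_p$, and $\mathsf Q$ is the rest. For either value of $h_j$, the coefficient with gluon $j$ present is
$$
\sum\mathsf P\;\mathbf T^{a_j}\,\mathsf Q,
$$
where $\mathbf T$ is the total color generator on $r\otimes\mathrm{adj}^{\otimes f}$.

Rule (a) is Eq. (11), and it implies rule (c) for $p_j=0$. To prove the rest, we need the dependence of the left factor on gluon $j$.

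Let $L'=\{1,\dots,j-1\}$ and apply Section 4.1 to the split $L'\cup\{j\}$. The gauge transformation $U_+=1+\xi_jT_j$ takes that solution to the gauge $L_+=0$. Using $\mathbf k_j-\mathbf e_j^*=\mathbf e_j$, we obtain
$$
\begin{aligned}
W_L&=W_{L'}(1+\xi_jT_j)+O(t_{j-1}),\\
L_\alpha&=L'_\alpha+\xi_j[L'_\alpha,T_j]+\xi_j\,\mathbf e_{j\alpha}T_j+O(t_{j-1}).
\end{aligned}\tag{15}
$$

Suppose that $p=p_j\ge1$ and $p_j\ge p_{j-1}$. The left factor of $H_p$ at gap $j$ has $p\le2$ transverse objects, so there are three cases.

1. *It has one field, which consists of gluon $j$ alone.* The term is independent of $t_{j-1}$, so $p_{j-1}=0$. The angle $\phi_j$ enters through $\mathbf e_j$ if $p=1$, and through $\mathbf k_j\otimes\mathbf e_j$ if $p=2$. This agrees with (b).

2. *It has two fields, one of which consists of gluon $j$ alone.* Then $p=2$, and $\phi_j$ enters only through $\mathbf e_j$. Hence $m_j-m_{j-1}=h_j$. This makes $m_{j-1}$ odd, so regularity requires $p_{j-1}=1$. Again (b) holds.

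3. *Every field contains a gluon of $L'$.* The function of plus momenta is $O(t_{j-1}^p)$, so $p_{j-1}=p$. At this order we neglect $k_{j+}$ and use Eq. (15). A transverse derivative acting on $\xi_j$ can occur only for $p=2$. It makes $m_{j-1}$ odd and is excluded by regularity. The remaining terms multiply $W_{L'}$ by $T_j$ or commute one field with $T_j$. Their sum is the insertion of $\mathbf T^{a_j}$, which proves (c).

If $p_j<p_{j-1}$, we apply the same argument to the right factor at gap $j-1$. The gluon now enters through $-\mathbf e_j^*$, which gives the lower signs in (b).

## 5 Cross section for $n$ gluon emission

A term of $\rho$ pairs a monomial of $J$, with labels $(p_j,m_j)$, and the conjugate of another, with labels $(\tilde p_j,\tilde m_j)$. At gap $j$ it carries $t_j^{p_j+\tilde p_j}w_j^{M_j}$, where $M_j=m_j-\tilde m_j$. We call the pair $p_j\tilde p_j$ the *type* of the gap.

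### 5.1 Range of the correlations

By Schur's lemma, the color sum of $J(L)^\dagger J(L)$ is a multiple of the identity. At $t_j=0$, Eq. (11) then gives $\rho(S)=\rho(S\cap L)\rho(S\cap R)$ for every $S$. Connected correlations between independent sets vanish, so $\mathcal I_n=0$ there.

The numerator of $\mathcal I_n$ is thus divisible by $\prod_jt_j=e^{-\Delta\eta}$. Suppose all pairs of gluons are at least a fixed distance apart in the $(\eta,\phi)$ plane. Then the denominators (14) are bounded below, and
$$
|\mathcal I_n|\le \text{const}\times e^{-\Delta\eta}
$$
whether or not the individual gaps are large.

Next let $\mathcal I_n^{\,M}$ be the Fourier coefficient of $\prod_jw_j^{M_j}$. By Eq. (13), a term $t_j^Pw_j^{M_j}$ of any $\rho(S)$ has $|M_j|\le P$, and $P=1$ requires $|M_j|=1$. Both properties are preserved by products, so they hold for $\mathcal I_n$. Since $P=0$ is absent from $\mathcal I_n$,
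$$
\mathcal I_n^{\,M}=O\Big(\prod_jt_j^{\,\mu(M_j)}\Big),\qquad \mu(M)=\begin{cases}|M|,&M\ne0,\\2,&M=0.\end{cases}\tag{16}
$$

### 5.2 Spectators and disconnected terms

Suppose that all gaps are regular and that the two gaps next to gluon $j$ have the same type. By rule (c), the square contains $\tilde{\mathbf T}^a\,\tilde{\mathsf P}^\dagger\mathsf P\,\mathbf T^a$. Once the colors of gluons $1,\dots,j-1$ are summed, $\tilde{\mathsf P}^\dagger\mathsf P$ is an invariant tensor, so it intertwines the two generators. Gluon $j$ therefore inserts a Casimir operator, which may be evaluated on either side.

If $p_j=0$ or $\tilde p_j=0$, this Casimir is $C_r$. The helicity sum then gives $2C_r$, which cancels the normalization in $\rho$. *Such a gluon can be deleted without changing the contribution.*

We will extract the coefficient of $\prod_jt_j$, or the coefficient of $\prod_jt_j^2$ after averaging over all azimuths. Denote either operation by $[\,\cdot\,]$.

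By Eq. (16), each block in Eq. (3) uses up the available power of $t_j$ at every gap it spans. Each gap must therefore be spanned by exactly one block. Different blocks cannot span neighboring gaps, because both would contain the gluon between them. Only one block can have more than one element, and
$$
[\rho(1,\dots,n)]=\sum_{S\supseteq\{1,n\}}[\mathcal I(S)].\tag{17}
$$
This relation determines $[\mathcal I_n]$ uniquely by induction on $n$.

## 6 $n$ gluon correlations

### 6.1 Kinematics of the leading correlation

At order $\prod_jt_j$, each gap has type 10 or 01. Let $S$ consist of gluons 1 and $n$ together with those at which the type changes. All other gluons can be deleted. The resulting sum over $S$ has exactly the form (17), so $[\mathcal I_n]$ is the contribution of the two alternating sequences of types.

For an alternating sequence, rule (a) splits both currents into one and two gluon factors. Their color structures are
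$$
[T_1,T_2][T_3,T_4]\cdots\qquad\text{and}\qquad T_1[T_2,T_3][T_4,T_5]\cdots .
$$
We sum over colors in the order $a_1,a_2,\dots$. By Eq. (4), each of the first $n-1$ sums gives $C_A/2$. The last gives $C_r$.

By Eq. (7), each neighboring pair must have equal helicities, so all gluons have a common helicity $h$. Successive gaps contribute $w_j^{h}$ and $w_j^{-h}$ alternately. Adding the two sequences and the two helicities, and dividing by $(2C_r)^n$, we obtain for every $n\ge2$
$$
\boxed{\ \mathcal I_n=2\left(\frac{C_A}{4C_r}\right)^{n-1}e^{-\Delta\eta}\,\Big[\cos\Phi_n+O(t)\Big],\qquad \Phi_n=\sum_{j=1}^{n-1}(-1)^{j-1}(\phi_j-\phi_{j+1}).\ }\tag{18}
$$

This is our first main result. It shows that the bound of Section 5.1 is sharp. The leading term depends neither on the transverse momenta nor on the rapidities of the interior gluons.

Only two of the $2^n$ helicity configurations contribute to it. Treating every configuration as MHV would therefore overestimate it by a factor $2^{n-1}$.

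### 6.2 Deviation of the multiplicity from Poisson

At lowest order in the coupling, the joint cumulant of the gluon numbers in $n$ disjoint rapidity windows is the integral of the azimuthal average $\overline{\mathcal I}_n$ against the single gluon distributions. The leading term of Eq. (18) averages to zero. We therefore need order $\prod_jt_j^2$ with all $M_j=0$.

The possible types are 20, 02 and 11, and all gaps are regular. If type 11 is adjacent to either of the others, rule (b) changes $m$ by $\pm h_j$ and $\tilde m$ by $\mp h_j$. Then $M$ changes by $\pm2$, which is not allowed. Two classes of terms remain.

*Types 20 and 02 only.* As in Section 6.1, the connected part comes from the alternating sequences. By Eq. (7), the coefficient of $t^2w^0$ in $\chi$ is $0$ for equal helicities and $-1$ for opposite helicities. The helicities must now alternate, which again leaves two choices. The color sum is unchanged, so the contribution to $[\mathcal I_n]$ is
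$$
2\left(-\frac{C_A}{4C_r}\right)^{n-1}.\tag{19}
$$

*Type 11 throughout.* Every interior gluon is a spectator. Rule (c) and Eq. (7) require $h_1=h_n$ and leave the other helicities free, giving $2^{n-1}$ configurations. The sum over $a_1$ gives the identity on $r\otimes\mathrm{adj}$. Each spectator inserts $\mathbf C$, and gluon $n$ supplies one factor of $K$ in each current. The contribution to $[\rho]$ is
$$
\frac{\operatorname{Tr}\big(K^2\mathbf C^{\,n-2}\big)}{2d_rC_r^n}=\sum_{S\supseteq\{1,n\}}\frac{\operatorname{Tr}\big(K^2(\mathbf C-C_r)^{|S|-2}\big)}{2d_rC_r^{|S|}},
$$
by the binomial theorem. Comparison with Eq. (17) identifies the term $|S|=n$ as the connected part.

We evaluate the trace with Eq. (5). Summing over the irreducible components $s$ of $r\otimes\mathrm{adj}$, with multiplicity and with $0^0=1$, define
$$
\Gamma_q\equiv\frac{\operatorname{Tr}\big(K^2(\mathbf C-C_r)^q\big)}{d_r}=\sum_s\frac{d_s}{d_r}\left(\frac{C_r+C_A-C_s}{2}\right)^2(C_s-C_r)^q.\tag{20}
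$$
Adding the two classes gives our second main result, valid for every $n\ge2$:
$$
\boxed{\ \overline{\mathcal I}_n=e^{-2\Delta\eta}\,\big[b_n+O(t)\big],\qquad b_n=\frac{\Gamma_{n-2}}{2C_r^{\,n}}+2\left(-\frac{C_A}{4C_r}\right)^{n-1}.\ }\tag{21}
$$

The traces $\operatorname{Tr}K^2=d_rC_rC_A$ and $\operatorname{Tr}K^3=d_rC_rC_A^2/4$ give $\Gamma_0=C_rC_A$ and $\Gamma_1=C_rC_A^2/2$. Hence
$$
b_2=0,\qquad b_3=\frac{3C_A^2}{8C_r^2}.
$$
The first value can be checked directly from Eq. (8). At order $e^{-2\Delta\eta}$, the two gluon multiplicity correlation thus looks Poissonian, while the three gluon correlation does not.

### 6.3 Color dependence

Casimir scaling is the statement that $C_r^{n-1}\mathcal I_n$ is independent of $r$. It holds for $n\le3$ and fails for $n=4$ [9]. Equation (18) shows that the leading long range term obeys it for all $n$. Equation (21) gives its violation in the azimuthal average.

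For a quark, $r\otimes\mathrm{adj}$ has three components:

| $d_s/d_r$ | $C_s-C_F$ | eigenvalue of $K$ |
|---|---|---|
| $(N-1)(N+2)/2$ | $N+1$ | $-1/2$ |
| $(N+1)(N-2)/2$ | $N-1$ | $1/2$ |
| $1$ | $0$ | $N/2$ |

For $n\ge3$ it follows that
$$
\begin{aligned}
\Gamma_{n-2}&=\frac{N^2-1}{8}\Big[(N+2)(N+1)^{n-3}+(N-2)(N-1)^{n-3}\Big]\\
&=\frac{C_FN^{n-1}}{2}\left[1+\frac{n(n-3)}{2N^2}+O(N^{-4})\right].
\end{aligned}\tag{22}
$$
The correction starts at $n=4$, where it is the color monster. At fixed $N$, the ratio to the leading term grows as $(1+1/N)^n$. The large $N$ approximation therefore deteriorates exponentially with multiplicity.

For a hard gluon pair in $SU(3)$, the components $1,8,8,10,\overline{10},27$ have Casimirs $0,3,3,6,6,8$. The QCD coefficients for $n\ge3$ are then
$$
\begin{aligned}
b_n^{q\bar q}&=\frac{5}{128}\,3^n+\frac1{16}\Big(\frac32\Big)^n+2\Big(-\frac9{16}\Big)^{n-1},\\
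b_n^{gg}&=\frac{27}{400}\Big(\frac53\Big)^n+\frac{(-1)^n}{16}+2\Big(-\frac14\Big)^{n-1}.
\end{aligned}\tag{23}
$$
All of them are positive.

## 7 Induced $v_2$

Elliptic flow is commonly separated from non-flow with cumulants of particles taken from different rapidity windows [16]. For signs $s_i=\pm$ that sum to zero, define
$$
c_{s_1\dots s_n}=\int\prod_i\frac{d\phi_i}{2\pi}\;e^{2i\sum_is_i\phi_i}\;\mathcal I_n .
$$
This is the harmonic with $M_j=2(s_1+\dots+s_j)$. Every $M_j$ is even, so Eq. (16) shows that all these cumulants are $O(e^{-2\Delta\eta})$. For two gluons, Eq. (8) gives $c_{+-}\simeq(C_A/4C_r)\,e^{-2\Delta\eta}$.

For four gluons, $c_{++--}$ has $M_2=4$ and is suppressed by a further factor $t_2^2$. The leading cumulants have $M=(2,0,\pm2)$. Disconnected terms do not contribute to them at order $t_1^2t_2^2t_3^2$: a single gluon has no second harmonic, the pairing $(12)(34)$ is independent of $t_2$, and the other pairings are $O(t_2^4)$.

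All gaps are again regular. An end gap cannot have type 11, since rule (b) would give it $M=0$. Adjacent gaps cannot have equal types, since rule (c) would give them equal $M$.

Exchanging the two currents and flipping all helicities preserves $M$. We may therefore take the first gap to have type 20 and double the result. Rules (a) and (b) and Eq. (7) then fix the helicities and $M_3$. The coefficients follow by expanding Eqs. (6) and (7):

| Types | Helicities | $M_3$ | First current | Current to be conjugated |
|---|---|---|---|---|
| 20, 11, 20 | $++++$ | $2$ | $[[T_1,T_2],[T_3,T_4]]$ | $T_1[T_2,T_3]T_4$ |
| 20, 11, 02 | $++++$ | $-2$ | $[[T_1,T_2],T_3]\,T_4$ | $T_1[T_2,[T_3,T_4]]$ |
| 20, 02, 20 | $++--$ | $-2$ | $[T_1,T_2][T_3,T_4]$ | $-T_1[T_2,T_3]T_4$ |

In the first two rows, we apply the last identity of Eq. (4) to gluons 1 and 4. Each color sum becomes
$$
\frac{\operatorname{tr}\big(K^{ab}K^{bc}K^{cd}K^{da}\big)}{d_r}=\sum_s\frac{d_s}{d_r}\left(\frac{C_r+C_A-C_s}{2}\right)^4\equiv\omega_r .
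$$
The third row is the chain of Section 6.1 and gives $-C_rC_A^3/8$. Multiplying by $2/(2C_r)^4$, we find
$$
c_{+-+-}=\frac{e^{-2\Delta\eta}}{8C_r^4}\Big[\omega_r+O(t)\Big],\qquad
c_{+--+}=\frac{e^{-2\Delta\eta}}{8C_r^4}\Big[\omega_r-\frac{C_rC_A^3}{8}+O(t)\Big].\tag{24}
$$

For a quark,
$$
\omega_F=\frac{(N^2-1)(N^2+2)}{16},\qquad \omega_F-\frac{C_FC_A^3}{8}=\frac{C_FC_A}{4}.
$$
For a hard gluon pair in $SU(3)$, $\omega_A=189/8$ and $\omega_A-C_A^4/8=27/2$.

The leading color term thus cancels in $c_{+--+}$. In both cases what remains is one half of the known color monster factor, which is $C_FC_A/2$ for quarks and $3C_A^2$ for gluons [9, 10]. This cumulant isolates the color monster, and the common factor of one half checks the color algebra.

Independent emission with a fixed $v_2$ about a random event plane gives $-v_2^4$ for all three assignments of signs. The leading dipole cumulants (24) are instead positive for both quarks and gluons, and they depend on the assignment.

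## 8 Conclusions

We extended the two gluon correlation of [2] to any number of gluons at large rapidity separations, with all helicities and exact color. Equation (18) gives the leading connected correlation. Equation (21) gives the deviation of the multiplicity from Poisson, including all subleading colors.

At this order in the coupling, a single dipole produces no connected correlation that stays constant in rapidity, for any number of gluons. Its elliptic cumulants fall at least as fast as $e^{-2\Delta\eta}$, and the leading four particle ones have the sign opposite to flow.

These results hold at tree level and leading soft power, for two hard partons in vacuum. The closed forms are asymptotic in the gaps, and the error estimates are not uniform in $n$. Within that domain, they provide benchmarks at every multiplicity for full color parton showers and for future exact calculations with five or more soft gluons.

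## References

1. M. Gyulassy, P. Lévai, I. Vitev, Phys. Lett. B **538**, 282 (2002).
2. A. N. Rasoanaivo, W. A. Horowitz, arXiv:1712.06292.
3. Yu. L. Dokshitzer, V. A. Khoze, G. Marchesini, B. R. Webber, Phys. Lett. B **245**, 243 (1990).
4. A. Bassetto, M. Ciafaloni, G. Marchesini, Phys. Rep. **100**, 201 (1983).
5. Y. Delenda, K. Khelifa-Kerfa, arXiv:1512.05401.
6. Yu. L. Dokshitzer, V. A. Khoze, A. H. Mueller, S. I. Troyan, *Basics of Perturbative QCD* (Éditions Frontières, 1991).
7. F. A. Berends, W. T. Giele, Nucl. Phys. B **306**, 759 (1988); **313**, 595 (1989).
8. S. Catani, M. Grazzini, Nucl. Phys. B **570**, 287 (2000).
9. S. Catani, D. Colferai, A. Torrini, JHEP **01**, 118 (2020), arXiv:1908.01616.
10. A. Liu, Z. Liu, J. Zhang, arXiv:2612.24702.
11. A. Liu, Z. Liu, J. Zhang, arXiv:2612.24707.
12. A. A. Rosly, K. G. Selivanov, Phys. Lett. B **399**, 135 (1997).
13. C. W. Bauer, D. Pirjol, I. W. Stewart, Phys. Rev. D **65**, 054022 (2002).
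14. I. Balitsky, A. Tarasov, arXiv:1706.01415.
15. A. Kovner, L. McLerran, H. Weigert, Phys. Rev. D **52**, 6231 (1995).
16. J. Jia, M. Zhou, A. Trzupek, Phys. Rev. C **96**, 034906 (2017).
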